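# Stau searches below the tau threshold at the International Linear Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair production of the $\tilde\tau$ is the standard test of how much of SUSY a collider is guaranteed to cover. Detailed simulations have shown that the ILC would find a $\tilde\tau$ of any mixing up to a few GeV from the kinematic limit, provided that its mass difference $\Delta M$ to the lightest neutralino exceeds $m_\tau$. This paper extends the worst-case analysis to $\Delta M<m_\tau$. A closed-form lower bound on the $\tilde\tau$ lifetime is derived from the measured $\tau$ lifetime and the positivity of the weak spectral functions. It holds for all mixings, neutralino compositions and CP phases. It includes every hadronic channel, as well as chargino and sfermion exchange. The bound gives a minimum number of events in which both $\tilde\tau$'s cross the whole vertex detector. At $\sqrt s=500$ GeV, with the charginos and the $\tilde\nu_\tau$ at least 10 GeV above the $\tilde\tau$, ten or more such events are expected for masses up to 249, 245 and 240 GeV if $\Delta M\le1.30$, 1.67 and 1.72 GeV, respectively. Results without this mass gap are also given. Ten events suffice for discovery if the efficiency is 50% and the background is below 0.1 events. The study is analytic, and these two detector figures are assumptions.

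## 1 Introduction and limits at other facilities

A guaranteed reach for SUSY must hold for the least favourable next-to-lightest SUSY particle (NLSP) and for its least favourable parameters. The $\tilde\tau$ is the usual choice, since mixing can lower its cross-section and its decays are partly invisible. Small mass differences to the lightest SUSY particle (LSP) are also motivated by co-annihilation.

At LEP, DELPHI excluded masses below 26.3 GeV for any mixing and any $\Delta M>m_\tau$ [1]. For the ILC, Núñez Pardo de Vera, Berggren and List identified the worst mixing and found a reach close to the kinematic limit [2,3]. Their latest study also includes bunch crossings that contain only beam-induced particles [4]. All three studies assume $\Delta M>m_\tau$, and [3] leaves the region below for future work.

In that region the $\tilde\tau$ is long-lived. ATLAS excludes masses up to 300–320 GeV in specific models with lifetimes near 1 ns [5], and the LHC is expected to be more sensitive than LEP throughout the region [6]. Long-lived $\tilde\tau$'s and kinked tracks have also been studied for the ILC [7–9] and FCC-ee [10], using benchmark models or treating the lifetime as a free parameter. The FCC-ee study, for example, reaches the kinematic limit for a gravitino LSP and proper decay lengths of 0.5–50 m. It derives no limit for a neutralino LSP.

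A worst-case limit in the $M_{\tilde\tau}$–$\Delta M$ plane requires a bound on how short the lifetime can be at each point. The lifetime was calculated in [11–14] from virtual $\tau$ exchange, for selected final states and chosen neutralino compositions. Here it is bounded for all compositions and final states at once, with the other exchanges included. This bound and the resulting guaranteed event rate are the new results. The spectral description of $\tau$ decay used to obtain them is that of [15].

## 2 Signal and background

The study assumes the MSSM with conserved R-parity and lepton flavour, a neutralino LSP and a $\tilde\tau$ NLSP. Decays are treated at lowest electroweak order and to all orders in the hadronic dynamics. The Yukawa couplings of the first two generations, and with them charged Higgs exchange, are neglected. So is squark flavour violation. The notation is

$$M=M_{\tilde\tau},\qquad m=m_\tau,\qquad \Delta=\Delta M,\qquad x=\Delta/m=\sin\phi<1 .$$

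The charginos and the $\tilde\nu_\tau$ lie at least $D\ge0$ above the $\tilde\tau$. The lightest left-handed sfermion of the first two generations has mass $\tilde m>M$. The couplings are $g=0.652$, $g'=0.358$ and $g_Z^2=g^2+g'^2$. The $\tau$ Yukawa coupling satisfies $y\le0.62$, which covers $\tan\beta\le60$ at tree level.

The $\tilde\tau$ decays to $\tilde\chi^0_1\nu_\tau X$, where $X$ is a lepton pair or a hadronic system. It is shown below that its total width obeys

$$\Gamma\le\Gamma_0R^2,\qquad \Gamma_0=\frac{m\,\Gamma_\tau}{4\pi^2M},\tag{1}$$

with

$$R=G\sqrt{F}+\zeta g\,\min\left\{\sqrt{\tfrac23}\,\frac{m x^2}{D},\ \sqrt{4\sqrt2\,h}\right\}+g_Zx^2\min\left\{\frac{m}{\sqrt6\,D},\ \frac1{\sqrt3}\right\}.\tag{2}$$

Here $G=1.08$ for any LSP and $G=0.57$ for a bino, and

$$F=\sin\phi\left[\phi\left(\frac1{\cos\phi}+2\cos\phi\right)-3\sin\phi\right],$$

$$h=\begin{cases}x^3,&x^2\le3/4,\\[2pt] \dfrac{3\sqrt3}{16\cos\phi},&x^2\ge3/4,\end{cases}\qquad\qquad \zeta=1+\frac{m_Wm_Z}{\sqrt2\,(\tilde m^2-M^2)} .$$

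The three terms in (2) come from $\tau$, chargino and $\tilde\nu_\tau$ exchange. The first needs no expansion. The other two hold at leading order in $m/M$, which is 1–2% for masses of 90–250 GeV.

The square root of a width is the $L^2$ norm of the amplitude over the final states. By the triangle inequality it is therefore enough to bound each exchange separately and add the square roots. This covers any interference between them.

**The off-shell $\tau$ width.** Let $J^\mu$ be the matrix element of the charged current that creates $X$, with the Fermi coupling absorbed. Summing over all $X$ with momentum $Q$ and $Q^2=t$ gives

$$\sum_X J^\mu J^{\nu*}=(Q^\mu Q^\nu-t\,g^{\mu\nu})\,\rho_1(t)+Q^\mu Q^\nu\rho_0(t),\qquad \rho_0,\rho_1\ge0 .$$

With the measure $dt$ times two-body phase space, a $\tau$ of mass $q$ has the width [15]

$$\Gamma_\tau(q)=\frac{q^3}{32\pi}\int_0^{q^2}dt\left(1-\frac t{q^2}\right)^2\left[\left(1+\frac{2t}{q^2}\right)\rho_1+\rho_0\right].\tag{3}$$

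Both $(1-z)^2$ and $(1-z)^2(1+2z)$ decrease on $[0,1]$. The integral therefore increases with $q$, and

$$\Gamma_\tau(q)\le (q/m)^3\,\Gamma_\tau\qquad\text{for } q\le m .\tag{4}$$

No model of the hadronic spectrum is needed.

**Tau exchange.** Let $a$ and $b$ be the couplings of the $\tilde\tau$ and the LSP to the left- and right-handed $\tau$. With neutrino momentum $k$ and $q^\mu=k^\mu+Q^\mu$, the amplitude is

$$J_\mu\,\bar u(k)\gamma^\mu P_L\frac{\gamma\cdot q+m}{q^2-m^2}(aP_R+bP_L)\,v(p_\chi).$$

Integrating the $\nu_\tau X$ part of its square at fixed $q^\mu$ gives $2[\Gamma_\tau(q)/q]\,(\gamma\cdot q)P_L$. The form follows from Lorentz invariance and chirality, and the coefficient from the definition of $\Gamma_\tau(q)$. The remaining trace is

$$T=(M^2-m_\chi^2-q^2)\left(|a|^2q^2+|b|^2m^2\right)-4\,\mathrm{Re}(ab^*)\,m\,m_\chi q^2 ,$$

and the width from this diagram is

$$\Gamma_1=\frac1{8\pi^2M^2}\int_0^{\Delta^2}dq^2\,\frac{|\mathbf p_\chi|\,T}{(m^2-q^2)^2}\,\frac{\Gamma_\tau(q)}q .\tag{5}$$

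Since $q\le\Delta<m$, one has $T\le2M\Delta m^2(|a|+|b|)^2$. Two-body kinematics gives

$$|\mathbf p_\chi|^2=(\Delta^2-q^2)\,\frac{(M+m_\chi)^2-q^2}{4M^2}\le\Delta^2-q^2 .$$

Inserting these inequalities and (4) into (5) yields

$$\frac{\Gamma_1}{\Gamma_0}\le(|a|+|b|)^2\,\frac{\Delta}{m^2}\int_0^{\Delta^2}dq^2\,\frac{q^2\sqrt{\Delta^2-q^2}}{(m^2-q^2)^2}=(|a|+|b|)^2F .\tag{6}$$

The integral is elementary in the variable $\sqrt{\Delta^2-q^2}$.

As $\Delta\to m$, the region $q\simeq m$ dominates (5), and $\Gamma_1/\Gamma_0\simeq|a-b|^2\pi/(2\cos\phi)$. In the same limit $F\simeq\pi/(2\cos\phi)$. For opposite phases of $a$ and $b$, the bound (6) thus becomes exact at threshold, where the lifetime is shortest.

Let $\theta\in[0,\pi/2]$ be the mixing angle, with $\theta=0$ for $\tilde\tau_L$. Let $N_1,\dots,N_4$ be the bino, wino and two higgsino components of the LSP. The MSSM vertices [16] give, for any phases,

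$$|a|\le\frac{\cos\theta}{\sqrt2}\left(g'|N_1|+g|N_2|\right)+y\sin\theta\,|N_3|,\qquad |b|\le\sqrt2\,g'\sin\theta\,|N_1|+y\cos\theta\,|N_3| .$$

Since $\sum|N_j|^2=1$, the Cauchy–Schwarz inequality bounds $(|a|+|b|)^2$ by the quadratic form in $(\cos\theta,\sin\theta)$ with matrix

$$\begin{pmatrix}g_Z^2/2+y^2&g'^2+y^2\\ g'^2+y^2&2g'^2+y^2\end{pmatrix}.$$

Its largest eigenvalue is at most $1.164<1.08^2$. For a bino the maximum is $5g'^2/2<0.57^2$. This proves the first term of (2).

**Chargino and sneutrino exchange.** In the $\tilde\tau$ rest frame, let $E$ and $P$ be the energy and momentum of $X$, and let $\omega$ be the neutrino energy. At leading order in $m/M$ the LSP is static and $\omega=\Delta-E$. Both amplitudes then take the form

$$\sqrt M\,\eta^\dagger\left(f_0J^0+f_1\,\boldsymbol\sigma\cdot\mathbf J\right)\xi ,\tag{7}$$

where $\xi$ and $\eta$ are the LSP and neutrino two-spinors, with $\xi^\dagger\xi=1$ and $\eta^\dagger\eta=2\omega$. The coefficients are bounded as follows.

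For the sneutrino, the $W$ vertex gives $2M\cos\theta\,J^0$. The propagator is at most $1/[2M(D+E)]$ in modulus, and the $\tilde\nu\nu\tilde\chi^0_1$ coupling is at most $g_Z/\sqrt2$. Hence

$$f_1=0,\qquad |f_0|^2\le\frac{g_Z^2}{2(D+E)^2}.\tag{8}$$

For a chargino of mass $m_i=M+D_i$, the propagator next to $\bar u(k)$ is, up to a sign,

$$\frac{m_i-M\gamma^0}{m_i^2-M^2+2M\omega}=\frac{(1-\gamma^0)/2}{D_i+\omega}+O(1/M),$$

uniformly in $D_i\ge0$. Relative to that of the $\tau$, the $W$ vertex is $\sqrt2\,\gamma^\mu(O^L_iP_L+O^R_iP_R)$. Between static spinors its vector part gives $J^0$ and its axial part gives $\boldsymbol\sigma\cdot\mathbf J$.

Let $c_i$ be the $\tilde\tau\nu_\tau\tilde\chi_i^\pm$ couplings. Unitarity of the chargino mixing matrices [16] gives

$$\sum_i|c_i|^2=g^2\cos^2\theta+y^2\sin^2\theta\le g^2,\qquad \sum_i|O_i^{L,R}|^2=|N_2|^2+\tfrac12|N_{4,3}|^2\le1 .$$

The sums $o_{L,R}=\sum_ic_iO_i^{L,R}/(D_i+\omega)$ are therefore at most $g/(D+\omega)$ in modulus. Up to signs, $f_{0,1}=(o_L\pm o_R)/\sqrt2$, so

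$$|f_0|^2+|f_1|^2\le\frac{2g^2}{(D+\omega)^2}.\tag{9}$$

The virtual chargino can also decay through either member of a left-handed sfermion doublet. A Fierz transformation brings each of these two diagrams to the same form as $W$ exchange, with only one of $O^L$ and $O^R$ present. The squared four-momentum of the sfermion is at most $M^2$, so the norm of this effective coupling is at most

$$\frac12\,\frac{g\,g_Z/\sqrt2}{\tilde m^2-M^2}\Big/\frac{g^2}{\sqrt2\,m_W^2}=\frac{m_Wm_Z}{2(\tilde m^2-M^2)} .$$

For sleptons this bound holds at each point of phase space. Squark exchange is treated as a contact interaction, like $W$ exchange. Having only one chirality reduces the bound on each norm by $\sqrt2$. The two diagrams together thus replace $g$ by $\zeta g$ in the width bound that follows from (9).

Now set $m=1$. The direction of the neutrino is unconstrained, and averaging over it replaces $\eta\eta^\dagger$ by $\omega$. The width from (7) is

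$$\frac1{16\pi^3M}\int dt\int_{\sqrt t}^{x}dE\,\omega^2P\Big\{|f_0|^2\left(P^2\rho_1+E^2\rho_0\right)+|f_1|^2\left[(E^2+2t)\rho_1+P^2\rho_0\right]\Big\}.$$

Define $w=3E^2/(1+2E^2)$. For $t\le E^2\le1$, both $E^2$ and $(E^2+2t)/(1+2t)$ are at most $w$. Comparing with (3) at each $t$, and using $\rho_0,\rho_1\ge0$, shows that this width is at most

$$\Gamma_0\ \sup_t\ \frac8{(1-t)^2}\int_{\sqrt t}^xdE\,\omega^2P\left(E^2|f_0|^2+w|f_1|^2\right).\tag{10}$$

With $U=x^2-t$, the required integrals obey

$$\int\omega^2Pw\,dE\le\frac{U^2}{24},\qquad \int Pw\,dE\le\frac{U^{3/2}}{2\sqrt2},\qquad \int\omega^2P\,dE\le\frac{U^2}{12}.\tag{11}$$

- For the first, use $P\,dE\le d(P^2)/2$ and $\omega^2=(U-P^2)(x-E)/(x+E)$. The factor $w(x-E)/(x+E)$ is at most $1/6$, because $x\le1$ and
$$(1+E)(1+2E^2)-18E^2(1-E)=(2E-1)^2(5E+1)\ge0 .$$
- For the second, use $P\,dE=P^2dP/E$ and $w/E\le3/(2\sqrt2)$.
- For the third, $P\le E$ gives $(x-\sqrt t)^3(x+3\sqrt t)/12$, which is at most $U^2/12$.

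Finally, $U/(1-t)\le x^2$, and the maximum of $U^{3/2}/(U+1-x^2)^2$ over $0\le U\le x^2$ is $h$.

Keeping either $D$ or $\omega$ in the denominator of (9) bounds the chargino width by $\Gamma_0\zeta^2g^2\min\{2x^4/(3D^2),\,4\sqrt2\,h\}$. Keeping either $D$ or $E$ in (8) bounds the sneutrino width by $\Gamma_0g_Z^2x^4\min\{1/(6D^2),\,1/3\}$. This completes the derivation of (1) and (2).

**Decay length.** With $c\tau_\tau=87.03\ \mu$m and $m=1.7769$ GeV [17], a $\tilde\tau$ of momentum $p$ has a mean flight distance

$$L=\frac pM\,c\tau_{\tilde\tau}\ \ge\ \frac{4\pi^2c\tau_\tau}{m}\,\frac p{R^2}=1.93\ \text{mm}\times\frac{p/\text{GeV}}{R^2}.\tag{12}$$

The numerical results use $\tilde m^2\ge M^2+(200\ \text{GeV})^2$, so that $\zeta\le1.13$. Three scenarios are considered, each for arbitrary $\tilde\tau$ mixing and phases:

- **A:** bino LSP and $D\ge10$ GeV, with $R\le0.57\sqrt F+0.161x^2$.
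- **B:** any LSP and $D\ge10$ GeV, with $R\le1.08\sqrt F+0.161x^2$.
- **C:** any LSP and any $D\ge0$, with $R\le1.08\sqrt F+1.76\sqrt h+0.43x^2$.

Scenario C includes a higgsino-like LSP with a chargino just above the $\tilde\tau$. Table 1 gives the values. As a comparison, [13] finds about 400 ns, or 120 m, for one bino point with $M=300$ GeV and $\Delta M=1.2$ GeV. The bound in scenario A at these masses is 14 m.

| $\Delta M$ [GeV] | $F$ | $R$ (A) | $R$ (B) | $R$ (C) | minimum $c\tau_{\tilde\tau}$ (B) |
|---|---|---|---|---|---|
| 1.00 | 0.0130 | 0.12 | 0.18 | 1.01 | 15 m |
| 1.20 | 0.0493 | 0.20 | 0.32 | 1.42 | 4.7 m |
| 1.50 | 0.355 | 0.46 | 0.76 | 2.32 | 80 cm |
| 1.60 | 0.766 | 0.63 | 1.08 | 2.82 | 40 cm |
| 1.70 | 2.16 | 0.99 | 1.74 | 3.84 | 15 cm |
| 1.75 | 5.51 | 1.50 | 2.69 | 5.36 | 6.4 cm |
| 1.77 | 14.1 | 2.30 | 4.21 | 7.86 | 2.6 cm |

*Table 1: Upper bounds on $R$, and the lower bound on the proper decay length for $M=240$ GeV.*

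**Signature and background.** The ILD vertex detector has three double layers at radii between 16 and 60 mm [18]. An event is counted if both $\tilde\tau$'s cross all six layers. Decays beyond this radius were also the target of the SiD study [8]. Such an event has twelve hits on two stiff, nearly back-to-back tracks. The soft decay products, which resemble the overlay particles that limit the prompt search, are not needed.

SM particles with comparable momenta are relativistic and normally leave energetic tracks or showers further out. A $\tilde\tau$ either ends in soft particles or continues as a massive particle, identifiable by ionisation and time of flight. For $M\ge230$ GeV its velocity is below $0.4c$, and its ionisation is about four times the minimum or more. The remaining background is therefore expected to be instrumental. Its size requires a detector simulation and is left as an input below.

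## 3 Analysis and limits

The running conditions are those of [2]: $\sqrt s=500$ GeV, with 1.6 ab$^{-1}$ at each of the polarisations $(\mp80\%,\pm30\%)$. The summed yield equals that of $1.24\times3.2$ ab$^{-1}$ with unpolarised beams. Only direct $\tilde\tau_1$ pair production is counted.

**Worst mixing.** Let $\beta_{\tilde\tau}$ be the $\tilde\tau$ velocity, and let $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. The unpolarised Born cross-section is

$$\sigma=\frac{\pi\alpha^2\beta_{\tilde\tau}^3}{3s}\,\frac{(1+g_Lz)^2+(1+g_Rz)^2}2,\qquad z=\frac{s_W^2-\frac12\cos^2\theta}{s_W^2c_W^2}\,\frac s{s-m_Z^2}.$$

Minimising over $z$, with $\alpha=1/128$ and $s_W^2=0.231$, gives

$$\sigma\ge\frac{\pi\alpha^2\beta_{\tilde\tau}^3}{3s\,[1+(1-4s_W^2)^2]}=99\ \text{fb}\times\beta_{\tilde\tau}^3 .\tag{13}$$

The minimum is at $\theta\simeq53^\circ$, as in [2]. This lowest cross-section is combined with the shortest lifetime, whether or not a single model has both.

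**Acceptance.** The polar angle $\vartheta$ in the pair rest frame has the distribution $\frac34\sin^2\vartheta\,d\cos\vartheta$. The region $|\cos\vartheta|<0.8$ lies well inside the coverage of all layers and contains 94.4% of the events. The mean of $1/\sin\vartheta$ in this region is 1.118.

Both particles reach the radius $r$ with probability $\exp[-2r/(L\sin\vartheta)]$. For $r=60$ mm, Jensen's inequality and (12) bound the acceptance from below by

$$0.944\,\exp\left(-70\ \text{GeV}\times R^2/p\right).\tag{14}$$

**Radiation and energy loss.** Only collisions close to the nominal energy are counted. The fraction of the luminosity with no beamstrahlung is $[(1-e^{-n_\gamma})/n_\gamma]^2$ [19]. It exceeds 0.186, since the number $n_\gamma$ of photons per beam particle is below 2 at ILC500 [18].

Initial-state radiation is required to lower $s$ by less than a fraction $z_0=0.004$. In the soft-photon approximation [20] this gives a factor

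$$\left(1+\tfrac34\lambda\right)z_0^\lambda=0.55,\qquad \lambda=\frac{2\alpha(0)}\pi\left(\ln\frac s{m_e^2}-1\right)=0.1235 .$$

The product of the two factors is above 0.10.

In these collisions the mean fractional loss of $s$ is $z_0\lambda/(1+\lambda)$, which corresponds to a beam energy of 249.94 GeV. Apart from a factor that varies by about 1%, the yield depends on $u=p^2$ as $u^{3/2}e^{-c/\sqrt u}$ with $c\ge0$. The derivative $\frac12(3\sqrt u+c)\,e^{-c/\sqrt u}$ is increasing, so this function is convex. Evaluating it at the mean of $s$ therefore underestimates the yield, also in the presence of a beam energy spread.

The beam pipe and vertex detector amount to less than 0.5 g/cm$^2$ at normal incidence [18]. The Bethe formula [17] then gives an energy loss below 0.1 GeV for $\beta_{\tilde\tau}\ge0.08$ and $|\cos\vartheta|<0.8$. To allow for this, the $\tilde\tau$ energy is lowered to 249.8 GeV.

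**Limits.** Multiplying the luminosity, (13), (14) and the factor 0.10 gives the expected number of events with two complete vertex-detector tracks:

$$N\ \ge\ 3.7\times10^4\left(\frac p{250\ \text{GeV}}\right)^3\exp\left(-\frac{70\ \text{GeV}}p\,R^2\right),\qquad p=\sqrt{(249.8\ \text{GeV})^2-M^2}.\tag{15}$$

Within each scenario, the right-hand side depends only on $M$ and $\Delta M$. It decreases with both, so each entry of Table 2 also covers all smaller masses and mass differences.

| $M$ [GeV] | largest $R$, $N\ge10$ | A, $N\ge10$ | B, $N\ge10$ | C, $N\ge10$ | B, $N\ge100$ |
|---|---|---|---|---|---|
| 249 | 0.425 | 1.47 | 1.30 | 0.60 | – |
| 248 | 0.889 | 1.68 | 1.54 | 0.93 | – |
| 245 | 1.51 | 1.75 | 1.67 | 1.24 | 1.53 |
| 240 | 2.07 | 1.76 | 1.72 | 1.43 | 1.66 |
| 230 | 2.73 | 1.77 | 1.75 | 1.58 | 1.72 |
| 200 | 3.77 | 1.77 | 1.76 | 1.69 | 1.75 |

*Table 2: The last four columns give the value of $\Delta M$, in GeV and rounded down, up to which (15) guarantees the stated expected number of events.*

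Let $\epsilon$ be the efficiency for selecting these events, so that the signal is $N_s=\epsilon N$. For a known background $N_b$, the median discovery significance is approximately [21]

$$Z=\sqrt{2\left[(N_s+N_b)\ln(1+N_s/N_b)-N_s\right]}.$$

For $\epsilon=0.5$ and $N_b\le0.1$, ten events give $Z>5$. The exact Poisson probability for the background to produce five or more events is then below $10^{-7}$. Observing no event would exclude the point at more than 99% CL.

The last column of Table 2 shows how the result depends on these assumptions. With $N\ge100$, discovery remains possible with 80 background events at the same efficiency, or with an efficiency of 5% at the same background. At $M=240$ GeV this lowers the covered mass difference only from 1.72 to 1.66 GeV.

The result can be scaled to 1 TeV. Assume 3.2 ab$^{-1}$ per polarisation, a radiation factor of 0.05 and a $\tilde\tau$ energy of 499.7 GeV. The prefactor in (15) then becomes $9.2\times10^3\,(p/500\ \text{GeV})^3$. In scenario B, at least ten events are expected for $M\le490$ GeV and $\Delta M\le1.69$ GeV.

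## 4 Outlook and conclusions

The worst-case $\tilde\tau$ analysis for the ILC has been extended to mass differences below $m_\tau$. The $\tau$ lifetime sets a lower bound on the $\tilde\tau$ flight distance for every mixing, LSP composition and CP phase, and this gives a minimum event rate.

With the charginos and the $\tilde\nu_\tau$ at least 10 GeV above the $\tilde\tau$, the ten-event reach is within 1 GeV of the kinematic limit for $\Delta M\le1.30$ GeV. It is within 5 GeV over 94% of the interval $0<\Delta M<m_\tau$. A weaker bound holds without this mass gap. The lifetime bound does not depend on the collider, so it can also be used to interpret LHC and FCC-ee searches.

Two points remain open. The efficiency and instrumental background for pairs of short tracks must be established by simulation before the event rates become experimental sensitivities. A narrow strip just below $m_\tau$ is also not covered, because the lifetime falls rapidly as the two-body decay opens. At $M=240$ GeV this strip is less than 60 MeV wide in scenario B and less than 20 MeV wide for a bino. Covering it would require extending the soft-track analysis of [4] to displaced decays.
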